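\documentclass[pra,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Operator normalized arrival times at points and curved screens in arbitrary short-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Operator normalization of the signal of a narrow absorber is known to give Kijowski's arrival-time distribution for free motion on a line, and a modified distribution behind a square barrier. We determine the narrow-absorber limit for every incoming state, in any dimension, for arbitrary bounded short-range potentials and localized vector potentials, and for arrivals at a point or on a curved screen. No symmetry is assumed. The joint distribution of time and position converges in total variation to an explicit observable which is normalized, covariant and gauge invariant. On a screen it does not depend on the profile of the absorber. At a point and on a closed screen it has the smallest variance among all covariant observables with the same means. For a weak absorber without vector potential its amplitude $J$ factorizes the scattering matrix, $S=J^TJ$. In one dimension we obtain a closed formula at every arrival point. Behind an opaque barrier it yields one half of Hartman's time, regardless of the distance of the detector, up to an exponentially small error.
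\end{abstract}
\maketitle

\section{Introduction}

Quantum theory has no generally accepted rule for the distribution of the times at which a particle reaches a detector \cite{Allcock,ML00}. The best understood case is that of a free particle and a plane, where covariance, symmetry and minimal variance single out the distribution of Kijowski \cite{Kijowski,Werner86}. On a line, for arrivals at $x=0$ and a momentum amplitude $\tilde\psi(k)$ at $t=0$, its two-sided form is
\beq\label{PiK}
\Pi_K(t)=\frac{\hbar}{2\pi m}\sum_\pm\Big|\int_0^\infty dk\,\sqrt{k}\,\tilde\psi(\pm k)\,e^{-i\hbar k^2t/2m}\Big|^2 .
\eeq
The symmetries behind this formula are lost when a potential is present or the screen is curved \cite{Mielnik}. Several inequivalent extensions to potentials have been put forward \cite{Leon,Baute}, and a natural extension to magnetic fields depends on the gauge \cite{DasNoth}. Absorbing potentials and absorbing boundary conditions \cite{Allcock,Werner87,Tumulka} can be used with any potential and any surface, but their signal depends on detector parameters and is in general not normalized.

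The operator normalization of Brunetti and Fredenhagen \cite{BF02} links the two approaches. If $\hat B$ is the operator of total detection probability, one replaces the state $\psi$ by $\hat B^{-1/2}\psi$. Applied to an absorber on a half line, this gives Kijowski's distribution for positive momenta in a suitable limit \cite{HSM03}. Hegerfeldt, Seidel, Muga and Navarro \cite{HSMN} then used an absorber of vanishing width. For free motion they obtained Eq.~(\ref{PiK}), treating even and odd states separately. For a square barrier they normalized on the states incident from the left and found Kijowski's amplitude multiplied by the phase $T/|T|$ of the transmission amplitude. The corresponding mean shows the Hartman effect \cite{Hartman}. Their model is the starting point of the present work.

The explicit results found since then still rest on free motion or on symmetry. Brunetti, Fredenhagen and Hoge \cite{BFH} obtained Eq.~(\ref{PiK}) and its relativistic analogue from a shrinking interval. Kijowski's distribution has also been derived from general detector models \cite{AS12}, from a relational clock \cite{HL26}, and from a normalized one-sided current \cite{March26}. The results closest to ours are those of Hegerfeldt and Muga \cite{HM10}. From symmetry and minimal variance they determined time observables for even potentials on a line and for central potentials in space, and they discussed operator normalization at the center of an even potential. To our knowledge the narrow-absorber limit on the full space of incoming states has not been found for a potential without symmetry, even on a line, nor for a general curved screen.

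The difficulty is that $\hat B$ becomes singular as the width $\ep$ tends to zero. A state which vanishes at the detector to order $l$ is detected with relative probability $\ep^{2l}$, and normalization restores all of these states to full weight. Parity or angular momentum keeps the orders apart; without them the orders mix. For a point in space there are infinitely many orders. On a screen the leading order is already a compact operator of infinite rank, so that no gap separates it from the next one.

In this paper we show that the limit nevertheless exists, and we compute it for any dimension, any bounded short-range potential and any incoming state. At a point and on a closed screen it has the minimal-variance property by which Kijowski characterized the free case. The phase $T/|T|$ of Ref.~\cite{HSMN} turns out to be, up to a constant, the determinant of a symmetric factor of the $S$ matrix. We also find that the barrier formula of Ref.~\cite{HSMN} is not the restriction to left incidence of the observable normalized on all states. For an opaque barrier their mean delays at the exit differ by a factor of two.

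\section{Thin absorbers and the limiting arrival time distribution}

We use units with $\hbar=2m=1$, so that $E=k^2$. The particle moves in $\mathbb R^d$, $d\ge1$, with the Hamiltonian
\beq
H=(-i\nabla-\mathbf A)^2+U,\qquad |U(x)|\le C(1+|x|)^{-1-\delta},\quad\delta>0 .
\eeq
Here $U$ is real, and $\mathbf A$ is real, smooth and of compact support. A state is specified by the momentum amplitude $\tilde\psi$ which its incoming free asymptote has at $t=0$. We write it in the energy representation,
\beq
\psi(E)(\omega)=2^{-1/2}k^{(d-2)/2}\,\tilde\psi(k\omega),\qquad \psi(E)\in\hh=L^2(S^{d-1}),\qquad \int_0^\infty dE\,\|\psi(E)\|^2=1 ,
\eeq
with $\hh=\mathbb C^2$ for $d=1$. For $a\in\hh$ let $\Phi(E)a$ be the scattering state of $H$ with the incident wave
\beq\label{inc}
2^{-1/2}k^{(d-2)/2}(2\pi)^{-d/2}\int d\omega\,e^{ik\omega\cdot x}a(\omega),
\eeq
and let $G(E)=(H-E-i0)^{-1}$. The facts from scattering theory that we use are listed in Appendix B.

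The set $\Sigma$ at which arrivals are recorded may be of two kinds.

(a) A {\em screen} is a compact, smooth, two-sided hypersurface with unit normal $\nu$, possibly with an edge. It is assumed to be either {\em open}, meaning that $\mathbb R^d\setminus\Sigma$ has no bounded component, or {\em closed}, meaning that it bounds a bounded domain with connected exterior. A point on a line is an open screen. The number of transverse directions is $n=1$.

(b) A {\em point} is $\Sigma=\{X\}$ in dimension $d\ge2$, with $U$ smooth near $X$. Here $n=d$.

In both cases we write nearby positions as $y+\ep z$, with $y\in\Sigma$ and a transverse coordinate $z\in\mathbb R^n$. If $\Sigma$ is a single point, integrals over $y$ are to be omitted. The detector is the imaginary potential $-iW_\ep$, where
\beq
W_\ep(y+\ep z)=\gamma_\ep\,\ep^{-n}\,w(z),\qquad \gamma_\ep>0 .
\eeq
The profile $w\ge0$ is any bounded function of compact support and unit integral which is positive on some ball. For the strength we assume
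\beq\label{strength}
\text{(a)}\quad\gamma_\ep\to\gamma\in[0,\infty),\qquad\qquad
\text{(b)}\quad\gamma_\ep=\begin{cases}o(1/|\ln\ep|),&d=2,\\ o(\ep^{d-2}),&d\ge3.\end{cases}
\eeq
The first condition covers the delta-function absorber ($\gamma>0$) and the weak absorber ($\gamma=0$) of Ref.~\cite{HSMN}. Case (b) is a weak absorber, and we put $\gamma=0$ there.

Let $\KK=L^2(\Sigma\times\mathbb R^n,dy\,w(z)dz)$ and $(\Gamma_\ep\phi)(y,z)=\phi(y+\ep z)$. The volume element is $\ep^nj_\ep\,dy\,dz$ with $j_\ep=1+O(\ep)$. Hence $W_\ep=\gamma_\ep C_\ep^\dagger C_\ep$, where $C_\ep=j_\ep^{1/2}\Gamma_\ep$. The scattering states of $H-iW_\ep$ satisfy $\phi=\Phi a+iGW_\ep\phi$. Applying $C_\ep$ gives their values in the detector, $C_\ep\phi=F_\ep(E)a$, with
\beq\label{F}
F_\ep=(1+Z_\ep)^{-1}C_\ep\Phi,\qquad Z_\ep=-i\gamma_\ep C_\ep GC_\ep^\dagger .
\eeq
The inverse exists because $\operatorname{Re}Z_\ep=\gamma_\ep C_\ep(\operatorname{Im}G)C_\ep^\dagger\ge0$. The absorption rate per unit area of $\Sigma$ is
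\beq
2\gamma_\ep\int dz\,w(z)\,\Big|\int_0^\infty dE\,e^{-iEt}\,[F_\ep(E)\psi(E)](y,z)\Big|^2 .
\eeq
Integration over $t$ and $y$ shows that $\hat B$ acts at each energy as $4\pi\gamma_\ep F_\ep^\dagger F_\ep$.

For an operator $L$ we denote by $\pol L$ the partial isometry in the polar decomposition $L=(\pol L)(L^\dagger L)^{1/2}$. It vanishes on the kernel of $L$ and does not change if $L$ is multiplied by a positive number. By unique continuation $F_\ep$ is injective, so $J_\ep=\pol F_\ep$ is an isometry. The operator normalized distribution is therefore
\beq\label{Piep}
\Pi_\ep(t,y)=\frac1{2\pi}\int dz\,w(z)\,\Big|\int_0^\infty dE\,e^{-iEt}\,[J_\ep(E)\psi(E)](y,z)\Big|^2 .
\eeq
With the energy integral read as a Fourier transform in $L^2$, it is defined for every state.

To describe the limit we expand the scattering states in the transverse directions,
\beq\label{Taylor}
\Gamma_\ep\Phi=D_0+\ep D_1+\dots+\ep^lD_l+o(\ep^l).
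\eeq
The function $D_la$ is a homogeneous polynomial of degree $l$ in $z$. Only $l=0,1$ are needed for a screen, and all $l\ge0$ for a point. Let
\beq
N_0=\hh,\qquad N_{l+1}=\{a\in N_l: D_la=0\},\qquad \hh_l=N_l\ominus N_{l+1},
\eeq
and let $P_l$ project onto $N_l$. Thus $N_l$ consists of the states which vanish on $\Sigma$ to order at least $l$. Let $\KK_l\subset\KK$ be the space of harmonic polynomials in $z$ of degree at most $l$ with coefficients in $L^2(\Sigma)$. Put $\KK_{-1}=0$, and let $Q_l$ project onto $\KK_l\ominus\KK_{l-1}$. Finally, with $\Gamma$ the restriction to $\Sigma$, define
\beq
Z=-i\gamma\,\Gamma G\Gamma^\dagger\ \text{ on }\ \KK_0=L^2(\Sigma),\qquad M=(1+ZQ_0)^{-1}.
\eeq
For a weak absorber $Z=0$ and $M=1$.

Our main result, proved in Appendices A and B, is the following.

{\em For all $E>0$ outside a countable set, $J_\ep(E)$ converges strongly as $\ep\to0$ to the isometry
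\beq\label{J}
J(E)=\sum_l\pol\big(Q_lMD_lP_l\big).
\eeq
If $\Pi(t,y)$ denotes Eq.~(\ref{Piep}) with $J$ in place of $J_\ep$, then for every incoming state}
\beq\label{L1}
\lim_{\ep\to0}\int dt\,dy\,|\Pi_\ep(t,y)-\Pi(t,y)|=0 .
\eeq

The second statement follows from the first. By the Schwarz inequality and Plancherel's theorem the integral is at most $2(\int dE\,\|(J_\ep-J)\psi\|^2)^{1/2}$, which tends to zero by dominated convergence.

The limit is positive, normalized and covariant under time translations. A gauge transformation $\mathbf A\to\mathbf A+\nabla\Lambda$, with $\Lambda$ smooth and of compact support, multiplies $F_\ep$ and $J_\ep$ by the energy independent phase $e^{i\Lambda(y+\ep z)}$. It therefore changes neither $\Pi_\ep$ nor $\Pi$.

For a screen, $Q_1\KK$ consists of the functions $(z-\bar z)h(y)$, where $\bar z$ is the mean of $w$. The two terms of Eq.~(\ref{J}) are then orthogonal in $z$ at each $y$, and
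\beq\label{screen}
\Pi(t,y)=\frac1{2\pi}\sum_{l=0,1}\Big|\int_0^\infty dE\,e^{-iEt}\,[J_l(E)\psi(E)](y)\Big|^2,
\eeq
\beq\label{J01}
J_0=\pol\big[(1+Z)^{-1}\Gamma\Phi\big],\qquad J_1=\pol\big[\Gamma\partial_\nu\Phi\,P_1\big].
\eeq
The profile $w$ has dropped out. The first term involves the values of the scattering states on the screen. The second involves the normal derivatives of those states which vanish on it.

Suppose now that $\mathbf A=0$ and $\gamma=0$, with $\Sigma$ of either kind. Let $\mathcal C$ be complex conjugation and $(\Theta a)(\omega)=\overline{a(-\omega)}$. Time reversal exchanges incoming and outgoing scattering states, so that $\mathcal C\Phi=\Phi S^\dagger\Theta$, where $S(E)$ is the scattering matrix. Since $\Phi$ is injective, $(S^\dagger\Theta)^2=1$. The antiunitary map $S^\dagger\Theta$ preserves each $N_l$, and $\mathcal C$ commutes with $Q_l$. Uniqueness of the polar decomposition then gives $\mathcal CJ=JS^\dagger\Theta$. With the transpose defined by $J^T=\Theta J^\dagger\mathcal C$ we obtain
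\beq\label{Takagi}
J(E)^TJ(E)=\Theta S(E)^\dagger\Theta=S(E).
\eeq
Every point and every screen thus selects a symmetric factorization of the $S$ matrix.

\section{Examples: From the line to higher dimensions}

\subsection{Arrival time distribution for an arbitrary potential on a line}

Let $d=1$, $\mathbf A=0$ and $\Sigma=\{X\}$. The point $X$ may lie inside the potential or at a discontinuity of it. Let $\phi_\pm$ be the values at $X$ of the scattering solutions with incident waves $e^{\pm ikx}$, let $T$ be the transmission amplitude, and put
\beq
\sigma^2=|\phi_+|^2+|\phi_-|^2 .
\eeq
The Wronskian is $\phi_-\partial_x\phi_+-\phi_+\partial_x\phi_-=2ikT\neq0$, and $G(X,X)=i\phi_+\phi_-/(2kT)$. Hence $1+Z$ is a number with the phase
\beq\label{eta}
\eta=\arg\Big(1+\frac{\gamma\,\phi_+\phi_-}{2kT}\Big).
\eeq
The space $N_1$ is spanned by the unit vector $(\phi_-,-\phi_+)/\sigma$. The corresponding solution has the derivative $2ikT/\sigma$ at $X$. Equation (\ref{J01}) therefore gives
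\beq\label{J1d}
J_0a=e^{-i\eta}\,\frac{\phi_+a_++\phi_-a_-}{\sigma},\qquad
J_1a=i\frac{T}{|T|}\,\frac{\overline{\phi_-}\,a_+-\overline{\phi_+}\,a_-}{\sigma}.
\eeq
In ordinary units the distribution for an arbitrary two-sided state is
\begin{eqnarray}\label{Pi1d}
\Pi(t)&=&\frac{\hbar}{2\pi m}\Big|\int_0^\infty dk\,\sqrt k\,e^{-i\hbar k^2t/2m}\,e^{-i\eta}\,
\frac{\phi_+\tilde\psi(k)+\phi_-\tilde\psi(-k)}{\sigma}\Big|^2\nonumber\\
&&+\,\frac{\hbar}{2\pi m}\Big|\int_0^\infty dk\,\sqrt k\,e^{-i\hbar k^2t/2m}\,\frac{T}{|T|}\,
\frac{\overline{\phi_-}\,\tilde\psi(k)-\overline{\phi_+}\,\tilde\psi(-k)}{\sigma}\Big|^2 .
\end{eqnarray}
For $U=0$ and $X=0$ one has $\phi_\pm=T=1$ and $\eta=0$, and the parallelogram law gives Eq.~(\ref{PiK}) for every $\gamma$. The weak and the delta-function absorber agree in this case because $G(X,X)$ is purely imaginary. In a general potential they differ by the phase (\ref{eta}). For $\gamma=0$, Eq.~(\ref{J1d}) gives $\det J=-iT/|T|$ at every arrival point.

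{\em Remark:} One may instead normalize only on the states incident from the left. This amounts to taking the polar part of the single column $F_\ep(1,0)$. The left-incident solution carries a nonzero current, so $\phi_+\ne0$, and the limit is
\beq\label{oneside}
\Pi_\to(t)=\frac{\hbar}{2\pi m}\Big|\int_0^\infty dk\,\sqrt k\,e^{-i\hbar k^2t/2m}\,e^{-i\eta}\frac{\phi_+}{|\phi_+|}\,\tilde\psi(k)\Big|^2 .
\eeq
Behind a barrier, with $\gamma=0$ and $X=0$, this is the result of Ref.~\cite{HSMN}. Since $\hat B$ couples the two directions of incidence, restriction and normalization need not commute. We shall see in Sec.~IV that they do not.

\subsection{Arrival time distribution for central potentials and flat screens}

{\em (i) The center of a central potential:} Let $d\ge2$, $U=U(|x|)$, $\mathbf A=0$ and $X=0$. Then $\Phi$ maps a spherical harmonic $Y$ of degree $l$ to $i^le^{i\delta_l}f_l(|x|)Y(x/|x|)$, where $\delta_l$ is the phase shift and $f_l$ is real. We fix $\delta_l$ modulo $2\pi$ by requiring $f_l(r)\sim c_lr^l$ with $c_l>0$ as $r\to0$. The space $\hh_l$ consists of the spherical harmonics of degree $l$. On it, $Q_lD_l$ equals $c_le^{i\delta_l}$ times an operator which does not depend on $E$. In terms of the partial waves $\psi_{lm}$ of the state, Eq.~(\ref{J}) gives
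\beq\label{central}
\Pi(t)=\frac1{2\pi}\sum_{l,m}\Big|\int_0^\infty dE\,e^{-iEt}e^{i\delta_l(E)}\,\psi_{lm}(E)\Big|^2 .
\eeq
Up to $t\to-t$ and the choice of signs of the real radial functions, this is the expression found from symmetry postulates in Ref.~\cite{HM10}. Here it follows from a detector of any shape.

For a noncentral potential Eq.~(\ref{J}) still holds, and $w$ enters it through the scalar product of harmonic polynomials. If $w$ is rotationally symmetric, different degrees are orthogonal and the scalar product in each degree is fixed up to a factor. All such profiles therefore give the same distribution. We do not claim this for other profiles.

{\em (ii) A large flat screen:} Let $d\ge2$, $U=0$, $\mathbf A=0$ and $\gamma=0$, and let $\Sigma$ be a disc of radius $r_0$ in the plane $x_d=0$. The restriction of the wave (\ref{inc}) to the plane is real analytic, and it vanishes exactly when $a$ is odd in $\omega_d$. Thus $N_1$ consists of the odd functions. By Plancherel's theorem,
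\beq
(Va)(y)=2^{-1/2}\Big(\frac k{2\pi}\Big)^{(d-1)/2}\int d\omega\,|\omega_d|^{1/2}e^{ik\omega\cdot y}a(\omega)
\eeq
is an isometry from the even functions into $L^2(\mathbb R^{d-1})$. Up to positive factors, the two operators in Eq.~(\ref{J01}) are $V|\omega_d|^{-1/2}$ on even functions and $iV\sgn(\omega_d)|\omega_d|^{1/2}$ on odd functions, each followed by restriction to the disc.

Appendix A applies to the limit $r_0\to\infty$. Its first condition holds with constant sequences. Its second follows from weak lower semicontinuity of the norm on each fixed disc, together with Plancherel's theorem. Hence $J_0\to V$ and $J_1\to iV\sgn(\omega_d)$ on the respective subspaces, and Eq.~(\ref{screen}) converges in $L^1$ to
\beq
\sum_\pm\Big|\int_{\pm k_d>0}\frac{d^dk}{(2\pi)^{d/2}}\,\sqrt{2|k_d|}\;e^{i\mathbf k\cdot y-ik^2t}\,\tilde\psi(\mathbf k)\Big|^2 .
\eeq
This is the distribution of Kijowski and Werner for a plane \cite{Kijowski,Werner86}, including the arrival position. Equation (\ref{screen}) is an extension of it to curved screens and external fields.

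\section{Variances and mean arrival times}

Let $\Sigma$ be a point, in any dimension $d\ge1$, or a closed screen. Then for almost every $E$ the map $J(E)$ is {\em unitary onto a space $\KK_\infty$ which does not depend on $E$}. For $d=1$ this is seen from Eq.~(\ref{J1d}). The other cases are treated in Appendix B, where $\KK_\infty$ is the closure of the harmonic polynomials or $L^2(\Sigma)$, respectively. The states for which $f=J\psi$ is smooth and has compact support in $(0,\infty)$ therefore form a dense linear space $\mathcal D$. On it, with a prime denoting $d/dE$,
\beq\label{moments}
\la t\ra=\la f,-if'\ra,\qquad \la t^2\ra=\|f'\|^2 .
\eeq

Unitarity makes available an argument of the type used in Refs.~\cite{Werner86,HM10}. Every normalized covariant arrival-time observable has a density $(2\pi)^{-1}\|\int dE\,e^{-iEt}\tilde J(E)\psi(E)\|^2$, where $\tilde J(E)$ is a measurable family of isometries from $\hh$ into some Hilbert space \cite{Holevo,Werner86,HM10}. Suppose that such an observable has finite second moments on $\mathcal D$ and the same means as $\Pi$ there. The operators $Y=\tilde JJ^\dagger$ are isometries on $\KK_\infty$, and the moments of the competitor are given by Eq.~(\ref{moments}) with $Yf$ in place of $f$. By polarization, equality of the means gives $Y^\dagger(Yf)'=f'$. Therefore
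\beq
\|(Yf)'\|^2=\|f'\|^2+\|(Yf)'-Yf'\|^2 .
\eeq
If the last term vanishes for all $f$, then choosing $f$ constant on an interval shows that $Y$ does not depend on $E$, and the two distributions coincide. We conclude:

{\em At a point or on a closed screen, $\Pi$ has the smallest time variance, in every state of $\mathcal D$, among all normalized covariant observables with the same means and finite second moments on $\mathcal D$. Its time distribution is the only one with this property.}

We turn to the mean behind a barrier. Let $d=1$, $\mathbf A=0$ and $\gamma=0$, let $U$ be any bounded potential supported in $[0,b]$, and let $X\ge b$. The state is incident from the left, with a smooth amplitude $\psi(E)$ of compact support in $(0,\infty)$. Its free mean arrival time at $x=0$ is $t_0=\la\psi,-i\psi'\ra$. With $R$ the reflection amplitude for left incidence, write
\beq
Te^{ikX}=|T|e^{i\alpha},\qquad R=\rho\,e^{i\beta},\qquad \theta=2\alpha-\beta+\pi .
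\eeq
Since $R$ is analytic, the real functions $\rho$ and $\beta$ can be chosen smooth if $\rho$ is allowed to change sign. The derivatives $\alpha'$ and $\beta'$ are the phase times \cite{Wigner} for transmission to $X$ and for reflection back to $x=0$.

By unitarity $\rho^2+|T|^2=1$, and the reflection amplitude for right incidence is $-\overline RT/\overline T$. Hence $\phi_-=e^{-ikX}(1+\rho e^{i\theta})$ and $\sigma^2=2(1+\rho\cos\theta)$. Equation (\ref{J1d}) gives $f=\xi\psi$ with the unit vector
\beq\label{xi}
\xi=\frac{e^{i\alpha}}{\sigma}\Big(|T|,\;i(1+\rho e^{-i\theta})\Big).
\eeq
By Eq.~(\ref{moments}), $\la t\ra-t_0$ is the average over $|\psi|^2$ of
\beq\label{conn}
\operatorname{Im}\la\xi,\xi'\ra=\alpha'-\frac{\rho'\sin\theta+\rho(\rho+\cos\theta)\theta'}{2(1+\rho\cos\theta)}
=\frac{\beta'}2+\frac{|T|^2\theta'-\rho'\sin\theta}{2(1+\rho\cos\theta)} .
\eeq
The denominator becomes very small for an opaque barrier. To control it we introduce
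\beq
\zeta=\arg\big(1+|T|+\rho e^{i\theta}\big),\qquad|\zeta|<\pi/2 .
\eeq
Using $|1+|T|+\rho e^{i\theta}|^2=2(1+|T|)(1+\rho\cos\theta)$ and $|T||T|'=-\rho\rho'$, one finds that the last fraction in Eq.~(\ref{conn}) equals $|T|(\theta'/2-\zeta')$. An integration by parts then yields the exact formula
\beq\label{mean}
\la t\ra=t_0+\int dE\,|\psi|^2\Big[\,|T|\,\alpha'+(1-|T|)\,\frac{\beta'}2\Big]+\int dE\,\zeta\,\big(|T||\psi|^2\big)' .
\eeq
The last term is bounded uniformly in $X$. The one-sided distribution (\ref{oneside}) has the mean $t_0+\int dE\,|\psi|^2\alpha'$, as found in Ref.~\cite{HSMN}. In Eq.~(\ref{mean}) this phase time carries only the weight $|T|$, and the remaining weight goes to half the reflection phase time.

For a square barrier of height $U_0>E$, with $\kappa=(U_0-E)^{1/2}$,
\beq
Te^{ikb}=\Big[\cosh\kappa b+\frac i2\Big(\frac\kappa k-\frac k\kappa\Big)\sinh\kappa b\Big]^{-1},\qquad
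R=-\frac i2\Big(\frac\kappa k+\frac k\kappa\Big)Te^{ikb}\sinh\kappa b .
\eeq
Let $\psi$ be supported below $U_0$, and let $\kappa_0>0$ be the least value of $\kappa$ on its support. As $b\to\infty$, $R$ tends to $(k-i\kappa)/(k+i\kappa)$ and $\beta'=1/(k\kappa)+O(be^{-2\kappa_0b})$. Moreover $\alpha'=\beta'+(X-b)/(2k)$, $|T|=O(e^{-\kappa_0b})$ and $|T|'=O(be^{-\kappa_0b})$. Restoring the units, we obtain, uniformly for $X\ge b$,
\beq\label{half}
\la t\ra=t_0+\int dk\,|\tilde\psi(k)|^2\,\frac{m}{\hbar k\kappa}+O\big(Xe^{-\kappa_0b}\big).
\eeq
One-sided normalization gives the integrand $2m/(\hbar k\kappa)+m(X-b)/(\hbar k)$ in place of $m/(\hbar k\kappa)$, that is, Hartman's time plus a free flight. When all states are normalized, the independence of the width survives, but the plateau has half the height and the free flight is absent.

The reason can be read off Eq.~(\ref{xi}). For $b\to\infty$ at fixed $X-b$ and almost every $E$, the first component of $\xi$ tends to zero and the second approaches
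\beq
-e^{i\beta/2}\sgn\sin(\alpha-\beta/2)=\frac{2i}\pi\sum_{j\ \mathrm{odd}}\frac1j\,e^{i\beta/2+ij(\alpha-\beta/2)} .
\eeq
The term $j=1$ is the amplitude of Ref.~\cite{HSMN}, with a coefficient of squared modulus $4/\pi^2$. The terms $\pm j$ have equal weight, and their phase times lie symmetrically about $\beta'/2$. The plateau (\ref{half}) is thus fixed by the reflected wave and should not be read as a traversal time.

\section{Conclusion}

We have proved that the operator normalized signal of a thin absorber converges for every incoming state, in any dimension and any bounded short-range potential, on open and closed screens and at points. For a point in dimension $d\ge2$ the potential was assumed smooth near that point. The limit is given by Eq.~(\ref{J}), which reduces to Eq.~(\ref{screen}) on a screen and to Eq.~(\ref{Pi1d}) on a line. It reproduces the known distributions for free motion and for central potentials. At points and on closed screens it has minimal variance although no symmetry is present.

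Two limitations remain. First, normalization assigns a time to every incoming particle, including those which classically never reach the detector. The example of the opaque barrier shows that $\Pi$ is then not a first-passage distribution. Second, we have not constructed a device which performs the normalization. The contraction $[\lambda/(\lambda+\hat B)]^{1/2}$ would serve as a filter for every state, because $\hat B/(\lambda+\hat B)\to1$ strongly and the distribution conditioned on detection therefore tends to $\Pi_\ep$ as $\lambda\to0$. The detection probability is then at most $\lambda$, and we do not know how to build such a filter from local interactions.

\begin{appendix}

\section{Convergence of polar parts}

The polar part is not a continuous function of an operator. The usual perturbation bounds \cite{polar} need conditions on kernels and ranges which fail in our limit. We use instead the variational convergence of Mosco \cite{Mosco}; the first step below is the standard resolvent argument of that theory.

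Let $L_\ep:\hh\to\KK$ be bounded operators. Let $N\subset\hh$ be a closed subspace, and $L$ a closed, densely defined operator from $N$ to $\KK$. Assume:

(A1) For each $u$ in the domain of $L$ there are $u_\ep\to u$ with $L_\ep u_\ep\to Lu$.

(A2) If $u_\ep\to u$ weakly along a sequence $\ep\to0$, and $L_\ep u_\ep$ is bounded, then $u$ is in the domain of $L$ and $\|Lu\|\le\liminf\|L_\ep u_\ep\|$.

We claim that
\beq\label{pollim}
(\pol L_\ep)v\to(\pol L)v\qquad\text{for all }v\in N\ominus\ker L .
\eeq

Fix such a $v$ and $s>0$. The functional
\beq
\mathcal E_\ep(u)=\|L_\ep u\|^2+s^2\|u\|^2-2\operatorname{Re}\la v,u\ra
\eeq
is minimal at $u_\ep=(L_\ep^\dagger L_\ep+s^2)^{-1}v$. The corresponding functional $\mathcal E$ on the domain of $L$ is minimal at $u_0=(L^\dagger L+s^2)^{-1}v$. We have $\|u_\ep\|\le\|v\|/s^2$ and $\|L_\ep u_\ep\|\le\|v\|/(2s)$. Weak compactness and (A2) therefore give $\liminf\mathcal E_\ep(u_\ep)\ge\mathcal E(u_0)$. Choose $\tilde u_\ep\to u_0$ as in (A1), so that $\mathcal E_\ep(\tilde u_\ep)\to\mathcal E(u_0)$. Then
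\beq
\|L_\ep(\tilde u_\ep-u_\ep)\|^2+s^2\|\tilde u_\ep-u_\ep\|^2=\mathcal E_\ep(\tilde u_\ep)-\mathcal E_\ep(u_\ep)\to0 ,
\eeq
and hence
\beq\label{res}
L_\ep(L_\ep^\dagger L_\ep+s^2)^{-1}v\to L(L^\dagger L+s^2)^{-1}v .
\eeq

For $0<\mu<1$ put
\beq
g_\mu(\lambda)=\frac2\pi\int_\mu^{1/\mu}\frac{\lambda\,ds}{\lambda^2+s^2}.
\eeq
This function takes values in $[0,1]$ for $\lambda\ge0$, vanishes at $\lambda=0$, and tends to $1$ for $\lambda>0$ as $\mu\to0$. Integrating Eq.~(\ref{res}) over $s$, with dominated convergence, gives
\beq
(\pol L_\ep)\,g_\mu(|L_\ep|)v\to(\pol L)\,g_\mu(|L|)v .
\eeq
In particular $\|g_\mu(|L_\ep|)v\|\to\|g_\mu(|L|)v\|$. Since $(1-g_\mu)^2\le1-g_\mu^2$,
\beq
\|v-g_\mu(|L_\ep|)v\|^2\le\|v\|^2-\|g_\mu(|L_\ep|)v\|^2 ,
\eeq
and the same holds for $L$. The triangle inequality now yields
\beq
\limsup_{\ep\to0}\|(\pol L_\ep-\pol L)v\|\le2\big(\|v\|^2-\|g_\mu(|L|)v\|^2\big)^{1/2}.
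\eeq
The right side tends to zero with $\mu$, because $v$ is orthogonal to $\ker L$. This proves Eq.~(\ref{pollim}).

\section{The limit of vanishing width}

The energy $E>0$ is fixed throughout. We use the following standard results, in which $H^s$ denotes a Sobolev space.

(S1) $G(E)$ and its adjoint map $L^2$ functions of compact support continuously into $H^2_{\rm loc}$. The map $\Phi(E):\hh\to H^2_{\rm loc}$ is bounded and injective, $(H-E)\Phi=0$, and $\operatorname{Im}G=\pi\Phi\Phi^\dagger$. Both $G$ and $\Phi$ are continuous in $E$ \cite{Agmon,Hormander}. By duality and interpolation, $G$ also maps compactly supported elements of $H^{-1}$ continuously into $H^1_{\rm loc}$.

(S2) If $g\in L^2$ has compact support and $\Phi^\dagger g=0$, then $Gg$ vanishes outside a ball. Indeed, $Gg$ has no outgoing wave and is therefore square integrable \cite{Agmon,Hormander}, and a square integrable solution with $E>0$ vanishes near infinity \cite{Kato,Hormander}.

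(S3) A solution of $(H-E)\phi=0$ in a connected open set is zero if it vanishes on an open subset, or to infinite order at one point \cite{Aronszajn}.

By elliptic regularity $\Phi$ is bounded into $C^{1,1/2}_{\rm loc}$, and into every $C^l$ where $U$ is smooth. Equation (\ref{Taylor}) therefore holds in operator norm for the values of $l$ that we use.

For a point, (S3) gives $\bigcap_lN_l=0$. For a screen, let $a\in N_2$. In a small ball centered at an interior point of $\Sigma$, replace $\Phi a$ by zero on one side. The result is still a solution, so $a=0$ by (S3). In both cases
\beq\label{sum}
\hh=\bigoplus_l\hh_l .
\eeq

\subsection{Back action of the absorber}

Write $F_\ep=M_\ep\Gamma_\ep\Phi$ with $M_\ep=(1+Z_\ep)^{-1}j_\ep^{1/2}$. For a screen, integration along the normal gives $\|\Gamma_\ep u-\Gamma u\|\le C\ep^{1/2}\|u\|_{H^1}$. By (S1), $Z_\ep\to ZQ_0$ in norm. The limit has nonnegative real part, so $M$ is well defined.

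For a point, H\"older's inequality gives $\|\Gamma_\ep u\|^2\le C\ep^{-2d/p}\|u\|_{L^p}^2$. For $d\ge3$ we take $p=2d/(d-2)$ and use Sobolev's inequality. For $d=2$ we take $p=|\ln\ep|$ and use $\|u\|_{L^p}^2\le Cp\|u\|_{H^1}^2$. The squared norm of $\Gamma_\ep$ on $H^1$ is thus $O(\ep^{2-d})$ or $O(|\ln\ep|)$, respectively, and $Z_\ep\to0$ by Eq.~(\ref{strength}).

In both cases $M_\ep\to M$ in norm. The operator $M$ is invertible and maps every $\KK_l$ onto itself.

\subsection{Limits of rescaled scattering states}

Fix $l$ and set
\beq\label{choice}
L_\ep=\ep^{-l}F_\ep,\qquad N=N_l,\qquad L=Q_lMD_l|_{N_l}.
\eeq
We verify (A2). Let $u_\ep\to u$ weakly with $L_\ep u_\ep$ bounded, and pass to a subsequence along which $\|L_\ep u_\ep\|$ tends to its lower limit. By Eq.~(\ref{Taylor}),
\beq
\ep^{-l}\Gamma_\ep\Phi u_\ep=p_\ep+o(1),\qquad p_\ep=\sum_{j\le l}\ep^{j-l}D_ju_\ep ,
\eeq
and $p_\ep$ is bounded in $\KK$. The monomials in $z$ are linearly independent in $L^2(w\,dz)$, so each term of the sum is bounded. It follows that $D_ju=0$ for $j<l$, that is, $u\in N_l$. Along a further subsequence $p_\ep$ converges weakly to a polynomial $p$ in $z$ of degree at most $l$, whose part of degree $l$ is $D_lu$.

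This polynomial is harmonic. For a screen that is automatic, since $l\le1$. For a point, the functions $v_\ep(z)=\ep^{-l}(\Phi u_\ep)(X+\ep z)$ converge to $p$ locally uniformly. They satisfy
\beq
\Delta v_\ep=\ep\,\mathbf c_1(X+\ep z)\cdot\nabla v_\ep+\ep^2c_0(X+\ep z)\,v_\ep
\eeq
with smooth coefficients. The right side tends to zero as a distribution, so $\Delta p=0$. Taking constant sequences shows in particular that $D_lN_l\subset\KK_l$.

Thus $p-D_lu\in\KK_{l-1}$, and $L_\ep u_\ep\to Mp$ weakly. Therefore
\beq
\liminf\|L_\ep u_\ep\|\ge\|Mp\|\ge\|Q_lMp\|=\|Lu\| ,
\eeq
which is (A2). Also, $Lu=0$ holds exactly when $D_lu\in\KK_{l-1}$, and by homogeneity this means $D_lu=0$. Hence $\ker L=N_{l+1}$.

\subsection{Values attained by scattering states}

We show that $\Gamma\Phi$ has dense range in $L^2(\Sigma)$ for a screen, and that $D_lN_l$ contains all homogeneous harmonic polynomials of degree $l$ for a point. For a closed screen we exclude the countably many Dirichlet eigenvalues of $H$ in the enclosed domain. The method is the duality argument of Lax and Malgrange for Runge approximation \cite{Lax}.

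Let $q=h\delta_\Sigma$ with $h\in L^2(\Sigma)$ for a screen, and let $q$ be a distribution supported at $X$ for a point. Suppose that $q$ annihilates all scattering states of energy $E$. There is a compactly supported $v$ with
\beq
(H-E)v=q+g ,
\eeq
where $g\in L^2$ has compact support. For a screen take $v=\chi(1-\Delta)^{-1}q\in H^1$, with a smooth cutoff $\chi$ equal to one near $\Sigma$. For a point apply a local parametrix of $H-E$ to $q$, and cut off within the region where $U$ is smooth. Pairing with $\Phi a$ gives $\Phi^\dagger g=0$. By (S2), $u=v-Gg$ has compact support, and it satisfies $(H-E)u=q$. By (S3), $u$ vanishes on the unbounded components of $\mathbb R^d\setminus\Sigma$.

For an open screen, $u\in H^1$ vanishes almost everywhere. For a closed screen, $u$ solves the interior Dirichlet problem at a nonexceptional energy and vanishes as well. In both cases $h=0$, which proves that the range is dense. On a closed screen one also has $N_1=0$: if $\Phi a$ vanishes on $\Sigma$, it vanishes inside, and then everywhere by (S3). Hence $J_0$ is unitary onto $L^2(\Sigma)$.

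For a point, $u$ is a finite combination of derivatives of the delta function at $X$. If $u\neq0$, the order of $q$ exceeds that of $u$ by exactly two. Let $m_l$ be the dimension of the space of polynomials of degree at most $l$, with $m_{-1}=m_{-2}=0$. The distributions $q$ of order at most $l$ which annihilate all scattering states thus form a space of dimension at most $m_{l-2}$. The map from $a$ to the Taylor polynomial of degree $l$ of $\Phi a$ has the kernel $N_{l+1}$, so its rank is
\beq
\sum_{j\le l}\dim\hh_j\ge m_l-m_{l-2}=\dim\KK_l .
\eeq
On the other hand, $D_j$ maps $\hh_j$ injectively into the homogeneous harmonic polynomials of degree $j$. Comparison of dimensions shows that each of these maps is onto. Consequently $\pol(Q_lD_lP_l)$ maps $\hh_l$ unitarily onto $\KK_l\ominus\KK_{l-1}$, and $J$ is unitary onto the closure of $\bigcup_l\KK_l$.

\subsection{Completion of the proof}

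It remains to verify (A1) for the choice (\ref{choice}). Let $u\in N_l$. For arbitrary $v_j\in N_j$, $j<l$,
\beq
u_\ep=u+\sum_{j<l}\ep^{l-j}v_j\to u,\qquad L_\ep u_\ep\to MD_lu+M\sum_{j<l}D_jv_j .
\eeq
By the preceding subsection these limits are dense in $MD_lu+\KK_{l-1}$. The set of limits of $L_\ep u_\ep$ along families $u_\ep\to u$ is closed, by a diagonal argument. It therefore contains all of $MD_lu+\KK_{l-1}$. Since $MD_lu\in\KK_l$, it contains $Q_lMD_lu=Lu$, and this is (A1).

Now $\pol L_\ep=J_\ep$ for every $l$. Equation (\ref{pollim}) thus gives $J_\ep v\to\pol(Q_lMD_lP_l)v$ for $v\in\hh_l$. By Eq.~(\ref{sum}) such vectors span a dense subspace of $\hh$, and the $J_\ep$ are isometries. Hence $J_\ep\to J$ strongly, with $J$ given by Eq.~(\ref{J}).

\end{appendix}

\end{document}
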